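\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\kb}{\overline{k}}
\newcommand{\Gm}{\mathbf G_{\mathbf m}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\SL}{\mathbf{SL}}
\newcommand{\umu}{\boldsymbol\mu}
\newcommand{\HH}{\mathrm H}
\newcommand{\Hb}{\overline{\mathrm H}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cH}{\mathcal H}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Char}{char}
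\DeclareMathOperator{\rad}{rad}

\title{Optimal Bounds on the Versality of Torsors for Affine Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a non-unipotent subgroup of $\GL_n$ over a field $k$. First, Florence and Rosengarten proved that no $G$-torsor with a $d$-dimensional quasi-projective base is weakly versal for finite type regular affine $k$-schemes of dimension at most $n(d+1)+2$. We replace this number by $\max\{d+2,3\}$, and show that for every $d$ this is the best bound valid for all $k$ and $G$. For most groups of positive rank we lower it further, to $d/2+4$. It follows that, for a smooth connected group over an infinite perfect field, the least dimension of a base that is versal in dimension $d$ has growth rate $0$, $1$ or $2$, and we determine which occurs. For finite abelian groups and noetherian affine schemes we find fractional growth rates, given by the Plotkin bound of coding theory.
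\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be an affine algebraic group over a field $k$. A $G$-torsor $E\to X$ is \emph{weakly versal} for a class of $k$-schemes if each $G$-torsor over a member $Y$ of the class is the pullback of $E$ along some $k$-morphism $Y\to X$. Torsors that are weakly versal for affine schemes of bounded dimension were constructed by First, Reichstein and Williams \cite{FRW} and by First \cite{Fir}. If $G$ is unipotent, then a single torsor with a quasi-projective base serves all affine schemes \cite[Thm.~10.1]{Fir}.

First, Florence and Rosengarten \cite{FFR} showed that this property characterizes unipotent groups. The quantitative form of their theorem \cite[Thm.~1.2]{FFR} says that if $G\subseteq\GL_n$ is not unipotent and $X$ is quasi-projective of dimension $d$, then weak versality fails on some finite type regular affine $k$-scheme of dimension at most $n(d+1)+2$. Our first result gives the optimal bound.

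\begin{thm}\label{TH:main}
Let $G$ be a non-unipotent affine algebraic group over a field $k$, and let $E\to X$ be a $G$-torsor, where $X$ is a quasi-projective $k$-scheme of dimension $d$. Then $E\to X$ is not weakly versal for finite type regular affine $k$-schemes of dimension at most
\[\max\{d+2,3\}.\]
For every $d\geq0$, the statement becomes false if this number is lowered.
\end{thm}

In \cite{FFR}, the base may be quasi-projective over an extension $K$ of $k$. This is no more general: if $[K:k]$ is infinite, then no nonempty finite type $k$-scheme maps to $X$.

For most groups of positive rank, versality fails about twice as early. Call $G$ \emph{large} if $G_{\kb}$ contains a $2$-dimensional torus, or a $1$-dimensional torus on which conjugation by some element of $G(\kb)$ acts as inversion. A nontrivial connected reductive group is large unless it is a $1$-dimensional torus.

\begin{thm}\label{TH:large}
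In the situation of Theorem~\ref{TH:main}, suppose that $G$ is large, or that $k$ is infinite and perfect and $G$ contains a non-split torus. Then $E\to X$ is not weakly versal for finite type regular affine $k$-schemes of dimension at most $2\lfloor d/4\rfloor+4$.
\end{thm}

Following \cite{FFR}, let $m_d(G)$ be the least dimension of a quasi-projective $k$-scheme carrying a $G$-torsor that is weakly versal for finite type affine $k$-schemes of dimension at most $d$. For non-unipotent $G\subseteq \GL_n$, it is shown in \cite[Cor.~1.4]{FFR} that
\[\lfloor (d-2)/n\rfloor\leq m_d(G)\leq nd+n^2-\dim G.\]
We obtain the exact growth rate for smooth connected groups. In particular, the coefficient $\frac12$ of $d$ in Theorem~\ref{TH:large} is optimal.

\begin{cor}\label{CR:growth}
If $G$ is not unipotent, then $m_d(G)\geq d-1$ for $d\geq3$. If $G$ is large, then $m_d(G)\geq 2d-6$. If $k$ is infinite and perfect and $G$ is smooth and connected, then
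\[
\lim_{d\to\infty}\frac{m_d(G)}d=
\begin{cases}
0&\text{if $G$ is unipotent},\\
1&\text{if $G/\rad_u(G)\cong\Gm$},\\
2&\text{otherwise}.
\end{cases}
\]
\end{cor}

Now define $e_d(G)$ in the same way as $m_d(G)$, but using all \emph{noetherian} affine $k$-schemes of dimension at most $d$, which is the class considered in \cite{Fir}. Then $m_d(G)\leq e_d(G)$, and our proof shows that Corollary~\ref{CR:growth} also holds for $e_d(G)$. For disconnected groups, the growth rate of $e_d(G)$ need not be an integer. Put
\[\rho(p,r)=1+p^{-1}+\dots+p^{-(r-1)}.\]

\begin{thm}\label{TH:finite}
\begin{enumerate}
\item[(i)] If $G(\kb)$ contains $(\Z/p)^r$, where $r\geq1$ and $p\neq\Char k$ is prime, then $e_d(G)\geq\rho(p,r)(d+1)-\dim G$.
\item[(ii)] Let $k$ be algebraically closed and let $G$ be a nontrivial finite abelian group of order invertible in $k$, with $p$-ranks $r_p$. Then
\[e_d(G)=d\cdot\max_{p\,\mid\,|G|}\rho(p,r_p)+O(1).\]
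If $G=(\Z/p)^r$ and $p^{r-1}$ divides $d+1$, then $e_d(G)=\rho(p,r)(d+1)$.
\end{enumerate}
\end{thm}

For torsors obtained from linear representations of $(\Z/p)^r$, the inequality in (i) corresponds to the Plotkin bound for linear codes of minimum distance $d+1$. The theorem says that nonlinear constructions, even singular ones, obey the same bound. We do not know whether it holds for $m_d(G)$, and we do not determine the growth rate for general finite groups.

\medskip

The proofs rest on three constructions.

The first, Theorem~\ref{TH:torsion}, is an explicit smooth affine variety of dimension $m+1$ with an $\ell$-torsion line bundle $L$ such that $c_1(L)^m\neq0$. In \cite[\S5]{FFR}, dimension $m+1$ is reached when $\ell$ has a prime factor greater than $m$, and dimension $m+2$ in general. Whether $m+2$ is ever needed is left open there, and we show that it is not. For related uses of characteristic classes in bounding numbers of generators, see \cite{Gor,FLMS}.

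The second construction gives Theorem~\ref{TH:large}. By the hard Lefschetz theorem, a characteristic class of codimension greater than $\frac12\dim X$ becomes a multiple of an ample class on an alteration of a compactification of $X$. We build an affine scheme on which this divisibility cannot hold. Affine schemes have no cohomology in the relevant degree, so we detect the failure by a congruence between degrees. For this we use the norm hypersurfaces of \cite[Lem.~5.10]{FFR}.

The third gives Theorem~\ref{TH:finite}. As in the classical construction of Steenrod operations, we consider the diagonal in $E^p$ together with the cyclic permutation action. Its equivariant class yields a polynomial that vanishes to high order at all but one point of $\F_p^r$.

\medskip

Section~\ref{sec:prelim} collects preliminaries, and Section~\ref{sec:groups} describes the groups that are not large. Sections~\ref{sec:torsion}, \ref{sec:large} and~\ref{sec:finite} contain the three constructions. The results stated above are deduced in Section~\ref{sec:main}.

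\section{Preliminaries}\label{sec:prelim}

Algebraic groups are affine but need not be smooth, torsors are taken in the fppf topology, and varieties are integral. A \emph{specialization} of a torsor is a pullback of it. Let $H\subseteq G$ be a subgroup. The $G$-torsor induced by an $H$-torsor $E'$ is a specialization of $E\to X$ if and only if there is an $H$-equivariant morphism $E'\to E$.

We use Chow groups as in \cite{Ful}. For a vector bundle $\cV$, put $s(\cV)=c_1(\cV)^2-2c_2(\cV)$. For a line bundle $L$, we have (cf.\ \cite[Lem.~7.2]{FFR})
\begin{equation}\label{EQ:s}
s(L^{\otimes a_1}\oplus\dots\oplus L^{\otimes a_n})=(a_1^2+\dots+a_n^2)\,c_1(L)^2.
\end{equation}

\begin{lem}\label{LM:closure}
If $E\to X$ is weakly versal for finite type regular affine $k$-schemes of dimension at most $e$, then $E_{\kb}\to X_{\kb}$ is weakly versal for smooth affine $\kb$-schemes of dimension at most $e$.
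\end{lem}

\begin{proof}
A torsor over a smooth affine $\kb$-scheme $Y$ descends to a smooth affine scheme $Y_0$ over a finite extension of $k$. The scheme $Y_0$ is regular and of finite type over $k$. A specialization $Y_0\to X$ induces the required morphism $Y\to X_{\kb}$.
\end{proof}

\begin{lem}\label{LM:chern}
Let $\cV$ be a rank-$n$ vector bundle on a quasi-projective $k$-scheme $X$.
\begin{enumerate}
\item[(i)] $\cV$ extends to a projective $k$-scheme $\overline X$ containing $X$ as a dense open subscheme.
\item[(ii)] Suppose that $k=\kb$, and let $f:Y\to X$ be a morphism from a smooth variety. Then every homogeneous polynomial of degree $j>\dim X$ in the Chern classes of $f^*\cV$ vanishes in $\CH^jY$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose an immersion $X\to\PP^N$ such that $\cV(1)$ is globally generated. This gives an immersion of $X$ into the product $Z$ of $\PP^N$ and a Grassmannian, and $\cV$ is the restriction of a vector bundle on $Z$. For (i), take the closure of $X$ in $Z$. The class in (ii) is the pullback of a class in $\CH^jZ$. Since $Z$ is homogeneous under a product of general linear groups, a general translate of a representing cycle has the same class and misses $\overline X$.
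\end{proof}

The next lemma is a general position argument in the style of Forster's theorem; compare \cite{FRW,Fir}.

\begin{lem}\label{LM:avoid}
Suppose that $k$ is infinite. Let $V$ be a representation of $G$, and let $U\subseteq V$ be a $G$-stable open subscheme whose complement has codimension greater than $d$. Then every $G$-torsor over a noetherian affine $k$-scheme $Y$ of dimension at most $d$ admits an equivariant morphism to $U$.
\end{lem}

\begin{proof}
Twisting $V$ by the torsor gives a vector bundle on $Y$. We need a section of it lying in the twist of $U$. Choose a linear surjection from $\A^N_Y$ onto this bundle, and let $I\subseteq\A^N_Y$ be the preimage of the complement of the twist of $U$. Let $c(y)$ be the codimension of $I_y$ in $\A^N_{k(y)}$, with $c(y)=\infty$ if $I_y$ is empty. Then
\begin{equation}\label{EQ:codim}
c(y)>\dim\overline{\{y\}}\qquad\text{for all }y\in Y.
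\end{equation}
We show by induction on $N$ that every closed $I$ satisfying \eqref{EQ:codim} is missed by a constant section. If $N=0$, then $I$ is empty.

Let $N>0$. The set $\{y:c(y)\leq i\}$ is constructible, and its points have closures of dimension less than $i$. Those whose closure has dimension $i-1$ are therefore generic points of the closure of the set. Hence only finitely many $y$ satisfy $c(y)=\dim\overline{\{y\}}+1$. Choose $a\in k$ such that the hyperplane $x_N=a$ contains no irreducible component of $I_y$ for these $y$. Restricting to this hyperplane does not lower $c$ at these points, and lowers it by at most $1$ elsewhere. So \eqref{EQ:codim} persists.
\end{proof}

\section{Non-Unipotent Groups That Are Not Large}\label{sec:groups}

We use the following result \cite[Thm.~3.6(ii)]{FFR}: over an algebraically closed field, every non-unipotent algebraic group contains $\umu_\ell$ for some prime $\ell$. To avoid any loss of dimension later on, we need such a subgroup to be a retract of a subgroup of finite index.

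\begin{prp}\label{PR:small}
Suppose that $k=\kb$ and that $G$ is neither unipotent nor large. Then there are a subgroup $H\subseteq G$ with $G/H$ finite, a prime $\ell$, and homomorphisms $\umu_\ell\to H\to\Gm$ whose composition is the inclusion.
\end{prp}

\begin{proof}
Put $G_0=G^\circ_{\mathrm{red}}$, so that $G/G_0$ is a finite scheme. If $G_0$ is not unipotent, then it has rank $1$ and trivial Weyl group. Thus $G_0\cong\rad_u(G_0)\rtimes\Gm$, and we take $H=G_0$.

Suppose that $G_0$ is unipotent. It suffices to find subgroups $G_0\subseteq H_0\unlhd H\subseteq G$ with $H_0$ unipotent and $H/H_0\cong\umu_\ell$ for a prime $\ell$. Indeed, $H$ is then not unipotent, so it has a nontrivial multiplicative subgroup. This subgroup meets $H_0$ trivially, and hence maps isomorphically onto $H/H_0$.

If $G^\circ$ is unipotent, then $G/G^\circ$ has a subgroup of prime order $\ell\neq\Char k$. Take $H$ to be its preimage and $H_0=G^\circ$.

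Otherwise, $G^\circ$ contains some $\umu_p$ with $p$ prime. This subgroup does not lie in $G_0$, so $p=\Char k$. Let $G'$ be the product of $G_0$ and the Frobenius kernel of $G$. Choose $H_0$ maximal among the unipotent subgroups of $G'$ containing $G_0$. Then $\Lie H_0\neq\Lie G'$, since otherwise $H_0$ would contain the Frobenius kernel, and hence $\umu_p$.

As $H_0$ is unipotent, it fixes a nonzero vector $\xi+\Lie H_0$ in $\Lie G'/\Lie H_0$. For any point $h$ of $H_0$ over a $k[\varepsilon]/(\varepsilon^2)$-algebra, the commutator of $1+\varepsilon\xi$ with $h$ is $1+\varepsilon(\xi-\mathrm{Ad}(h)\xi)$, which lies in $H_0$. Thus $\xi$ is tangent to the normalizer $N$ of $H_0$ in $G'$, and $\Lie(N/H_0)\neq0$.

A nonzero finite-dimensional restricted Lie algebra over $k$ contains some $\eta\neq0$ with $\eta^{[p]}\in\{0,\eta\}$. So $N/H_0$ contains $\boldsymbol\alpha_p$ or $\umu_p$. The maximality of $H_0$ excludes $\boldsymbol\alpha_p$, and we take $H$ to be the preimage of $\umu_p$.
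\end{proof}

\section{Torsion Line Bundles in Low Dimension}\label{sec:torsion}

Let $k$ be any field, and let $m\geq1$ and $\ell\geq2$. The group $\umu_\ell$ acts freely on $\A^{m+1}-\{0\}$ by scaling. Put
\[
Y_{\ell,m}=\Big\{x\in\A^{m+1}:\prod_{i=0}^m(1+x_i^\ell)\neq1\Big\}\Big/\umu_\ell,
\]
and let $L$ be the $\ell$-torsion line bundle induced by the quotient $\umu_\ell$-torsor.

\begin{thm}\label{TH:torsion}
The variety $Y=Y_{\ell,m}$ is smooth and affine of dimension $m+1$. The group $\CH^mY$ is cyclic of order $\ell$, generated by $c_1(L)^m$.
\end{thm}

\begin{proof}
Let $N$ be the total space of $\cO_{\PP^m}(-\ell)$ and let $Z$ be its zero section. Then $N-Z=(\A^{m+1}-\{0\})/\umu_\ell$. So $Y$ is open in $N$, and hence smooth. It is affine, being the quotient of an affine variety by a finite group scheme. Up to inversion, $L$ is the pullback of $\cO_{\PP^m}(1)$. The functions $u_i=x_i^\ell$ are regular on $N$, generate the ideal of $Z$, and define a proper morphism $N\to\A^{m+1}$.

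The group $\CH^mN$ is infinite cyclic. It is generated by the class of a fiber of $N\to\PP^m$, which restricts to $\pm c_1(L)^m$ on $Y$. Intersection with the complete Cartier divisor $Z$ gives an isomorphism
\[\delta:\CH^mN\to\Z,\qquad \delta(C)=\deg(Z\cdot C).\]
For a curve $C\subseteq Z$ we have $\delta(C)=-\ell\deg C$. By the localization sequence, it remains to prove that $\ell\mid\delta(C)$ for every integral curve $C\not\subseteq Z$ on which $\prod_i(1+u_i)=1$. For this we may assume that $k=\kb$.

Some $u_i$ is nonzero in $k(C)$, and the ratio of any two nonzero $u_i$ is an $\ell$-th power in $k(C)$. Thus, for each place $v$ of $k(C)$, the residue $\epsilon(v)=v(u_i)\bmod\ell$ is the same for all nonzero $u_i$. We have $\sum_v\epsilon(v)=0$, because principal divisors have degree $0$.

Suppose that $\epsilon(v)\neq0$. Then $v(u_i)\neq0$ for all $i$, where $v(0)=\infty$. Therefore
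\[0=\sum_iv(1+u_i)=\sum_i\min\{0,v(u_i)\},\]
and so $v(u_i)>0$ for all $i$. By properness, $v$ is centered on $C\cap Z$. Consequently,
\[
\delta(C)=\sum_{v\text{ centered on }C\cap Z}\min_iv(u_i)\equiv\sum_{v}\epsilon(v)=0\pmod\ell.\qedhere
\]
\end{proof}

As in \cite[\S5]{FFR}, let $g_k(\ell,m)$ be the least dimension of a smooth affine $k$-scheme with an $\ell$-torsion line bundle that is not generated by $m$ sections.

\begin{cor}
We have $g_k(\ell,m)\in\{m,m+1\}$. If $k=\kb$ and $m\geq2$, then $g_k(\ell,m)=m+1$.
\end{cor}

\begin{proof}
A line bundle generated by $m$ sections satisfies $c_1^m=0$ \cite[Lem.~5.4]{FFR}, so $g_k(\ell,m)\leq m+1$. The lower bounds are \cite[Thm.~5.1(ii), (iv)]{FFR}.
\end{proof}

\section{Torsors Under Large Groups}\label{sec:large}

In this section, $k$ is infinite and perfect, and $\ell$ denotes a prime different from $\Char k$. Fix an even integer $j\geq2$, an abelian variety $B$ of dimension $j$ over $k$, and a finite morphism $(y_0:\dots:y_j):B\to\PP^j$. Let $\Theta$ be the pullback of $\cO(1)$ to $B$. For a power $q$ of $\ell$, consider the norm form
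\[\nu_q=\prod_{\tau^q=t}(y_0+y_1\tau+\dots+y_j\tau^j)\in k[t][y_0,\dots,y_j],\]
and let $P_q\subseteq B\times\Spec k[t]$ be the locus $\nu_q\neq0$. Since $\Theta$ is ample, $P_q$ is affine. It is a smooth variety of dimension $j+1$ with trivial tangent bundle.

We begin with a standard consequence of the decomposition theorem; see \cite{Web} for similar arguments. We omit Tate twists in $\ell$-adic cohomology.

\begin{lem}\label{LM:HL}
Suppose that $k=\kb$. Let $Z$ be a projective $k$-scheme with $\dim Z<2j$, and let $h$ be the class of an ample line bundle on $Z$. Let $\pi:Z'\to Z$ be a morphism from a smooth projective variety that is generically finite onto its image. Then
\[\pi^*\HH^{2j}(Z,\Q_\ell)\subseteq\pi^*h\cdot\HH^{2j-2}(Z',\Q_\ell).\]
\end{lem}

\begin{proof}
Replace $Z$ by $\pi(Z')$, and put $e=\dim Z$. We use the decomposition theorem and the hard Lefschetz theorem for intersection cohomology \cite[5.3.8, 5.4.5, 5.4.10, \S6]{BBD}.

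Over a dense open subset of $Z$, the unit $\Q_\ell\to\pi_*\Q_\ell$ is a split injection of local systems. By the decomposition theorem, it extends to a morphism $\mathrm{IC}_Z\to R\pi_*\Q_\ell[e]$. We obtain an $\HH^*(Z)$-linear map $\varphi:\mathrm{IH}^*(Z)\to\HH^*(Z')$ with $\varphi(1)=1$. By hard Lefschetz, $h^{2j-e}$ maps $\mathrm{IH}^{2e-2j}(Z)$ onto $\mathrm{IH}^{2j}(Z)$. As $2j>e$, the class $\pi^*c=\varphi(c\cdot1)$ is a multiple of $\pi^*h$ for every $c\in\HH^{2j}(Z)$.
\end{proof}

\begin{prp}\label{PR:divisible}
Suppose that $k=\kb$. Let $Z$ be a projective $k$-scheme with $\dim Z<2j$, let $\cH$ be an ample line bundle on $Z$, and let $\cV$ be a vector bundle on $Z$. Then every sufficiently large prime $\ell$ has a power $q>1$ with the following property. If $f:P_q\to Z$ is a morphism such that $f^*\cH\in q\Pic P_q$ and $f^*\cV$ is the pullback of a vector bundle $\cW$ on $B$, then $\ell$ divides $\deg s(\cW)^{j/2}$.
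\end{prp}

\begin{proof}
By de Jong's theorem on alterations \cite{dJ} and noetherian induction, there are an integer $e$ and finitely many morphisms $\pi_i:Z_i\to Z$ as in Lemma~\ref{LM:HL} such that every point of $Z$ has a preimage of residue degree at most $e$ in some $Z_i$. Let $\ell>\max\{e,j,\Char k\}$, and put $h=c_1(\cH)$ and $c=s(\cV)^{j/2}$. By Lemma~\ref{LM:HL},
\[\pi_i^*c=\pi_i^*h\cdot\gamma_i\quad\text{for some }\gamma_i\in\HH^{2j-2}(Z_i,\Q_\ell).\]
Choose $q$ so that each $(q/\ell)\gamma_i$ lies in the image of $\HH^{2j-2}(Z_i,\Z_\ell)$.

Put $F=k(t)$ and $F'=k(t^{1/q})$, and let $D\subseteq B_F$ be the hypersurface $\nu_q=0$. We claim that the residue field $\kappa$ of any point of $D$ contains $F'$. Indeed, some root $\tau$ of $\tau^q=t$ is also a root of a nonzero polynomial of degree at most $j$ over $\kappa$. By Kummer theory, $[\kappa(\tau):\kappa]$ is a power of $\ell$. Since $\ell>j$, we get $\tau\in\kappa$.

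Let $f$ be as in the statement. It restricts to a morphism $B_F-D\to Z_F$. At the generic point, this morphism lifts to some $Z_i$ after a field extension of degree $\delta\leq e$. So there are a projective $F$-variety $\Gamma$, a generically finite morphism $b:\Gamma\to B_F$ of degree $\delta$, and a morphism $g:\Gamma\to(Z_i)_F$, such that $\pi_ig=fb$ outside $D'=b^{-1}(D)$. By the claim, every cycle on $\Gamma$ supported on $D'$ is the pushforward of a cycle on $\Gamma_{F'}$. We use this twice.

First, $g^*\pi_i^*\cV\cong b^*\cW$ outside $D'$, and zero-cycles on $D'$ have degree divisible by $q$. The localization sequence gives
\begin{equation}\label{EQ:degree}
\deg\big(g^*\pi_i^*c\cap[\Gamma]\big)\equiv\delta\deg s(\cW)^{j/2}\pmod q.
\end{equation}

Second, $g^*\pi_i^*\cH$ is a $q$-th power outside $D'$. Hence $g^*\pi_i^*h\cap[\Gamma]=q\alpha+\beta$ in $\CH_{j-1}\Gamma$, with $\beta$ supported on $D'$. Push forward along $g$ and take cycle classes in
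\[\HH^*((Z_i)_{\overline F},\Z_\ell)=\HH^*(Z_i,\Z_\ell).\]
The Galois group of $F$ acts trivially on this ring. The class of $g_*\beta$ is a sum of $q$ Galois conjugate classes, so it is divisible by $q$. Writing $z$ for the class of $g_*[\Gamma]$, we obtain $z\cdot\pi_i^*h=qz'$ for some integral class $z'$. The left side of \eqref{EQ:degree} is therefore
\[\int_{Z_i}z\cdot\pi_i^*h\cdot\gamma_i=\int_{Z_i}z'\cdot q\gamma_i\in\ell\Z_\ell.\]
Since $\ell\nmid\delta$, the proposition follows.
\end{proof}

To arrange that $f^*\cH$ is a $q$-th power, we embed several copies of $P_q$ in a smooth scheme on which we can control all line bundles. For a $k$-scheme $Z$, write $\Hb(Z)=\HH^2_{\text{\'et}}(Z_{\kb},\umu_q)$.

\begin{lem}\label{LM:thicken}
Let $P$ be a smooth affine $k$-scheme of pure dimension $e\geq2$ with trivial tangent bundle, and let $\varphi:P\to M$ be a morphism to a smooth affine variety. Then $\varphi$ factors as $P\xrightarrow{\iota}Y\to M$, where $Y$ is smooth and affine of pure dimension $e+1$, in such a way that $\iota^*=\varphi^*\circ r$ for some Galois-equivariant homomorphism $r:\Hb(Y)\to\Hb(M)$.
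\end{lem}

\begin{proof}
We may replace $M$ by the total space of a vector bundle over it, and $\varphi$ by a lift, as this does not change $\Hb(M)$. Using a complement to the tangent bundle, we first make the tangent bundle of $M$ trivial. Multiplying by an affine space containing $P$, we make $\varphi$ a closed immersion. Its normal bundle is then stably trivial. After multiplying by another affine space, it is trivial of rank $c\geq2$. Let $I$ be the ideal of $P$, and let $f_1,\dots,f_c\in I$ lift a basis of $I/I^2$.

We use the Lefschetz theorem for general hyperplane sections: if $W\subseteq\PP^N_{\kb}$ is smooth and locally closed of pure dimension $w$, then for a general hyperplane $H$, the map $\HH^i(W,\umu_q)\to\HH^i(W\cap H,\umu_q)$ is bijective for $i<w-1$. This follows from generic base change and Artin vanishing on $\PP^N-H$; see \cite[Lem.~3.3]{Bei}.

Choose a finite-dimensional subspace $J\subseteq I^2$ that defines an immersion of $M-P$ into a projective space. For example, take the span of generators of the ideal $I^2$ and their products with algebra generators of $k[M]$. Put $Y_0=M$. For $1\leq i\leq c-1$, let $Y_i\subseteq Y_{i-1}$ be the zero scheme of $f_i+g_i$, where $g_i\in J$ is general. Then $Y_i$ contains $P$ and is smooth of pure codimension $i$ in $M$. Along $P$ this follows from the choice of the $f_i$, and elsewhere from Bertini's theorem. Put $Y=Y_{c-1}$. The restriction maps
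\[\Hb(M)\to\Hb(M-P)\to\Hb(Y_1-P)\to\dots\to\Hb(Y-P)\]
are bijective: the first by purity, as $c\geq2$, and the others by the Lefschetz theorem, as $\dim Y\geq3$. Define $r$ to be the composition $\Hb(Y)\to\Hb(Y-P)\cong\Hb(M)$.

Let $\eta\in\Hb(Y)$. Then $\eta-r(\eta)|_Y$ vanishes on $Y-P$. By the Gysin sequence, it is a combination of the classes of the components of the smooth divisor $P_{\kb}$. These components are disjoint, and $f_c$ trivializes their conormal bundles in $Y_{\kb}$. So their classes restrict to zero on $P_{\kb}$, and $\iota^*\eta=\varphi^*r(\eta)$.
\end{proof}

\begin{thm}\label{TH:test}
Suppose that $G$ contains a torus $T$ of one of the following kinds:
\begin{enumerate}
\item[(a)] $T\cong\Gm^2$;
\item[(b)] $T\cong\Gm$, and conjugation by some $w\in G(k)$ inverts $T$;
\item[(c)] $T$ is non-split of dimension $1$.
\end{enumerate}
Let $E\to X$ be a $G$-torsor with $X$ quasi-projective and $\dim X<2j$. Then some $G$-torsor over a smooth affine $k$-scheme of dimension $j+2$ is not a specialization of $E\to X$.
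\end{thm}

\begin{proof}
Embed $G$ in $\GL_n$, and let $\cV$ be the vector bundle associated with $E$. Extend it to $\overline X$ as in Lemma~\ref{LM:chern}(i), and fix an ample line bundle $\cH$ on $\overline X$.

Let $K\subseteq\kb$ be the splitting field of $T$, and let $\Lambda$ be the cocharacter lattice of $T_K$. For $\lambda\in\Lambda$, let $a_1(\lambda),\dots,a_n(\lambda)$ be its weights on $K^n$. Then $Q(\lambda)=\sum_ia_i(\lambda)^2$ is a positive definite integral quadratic form of rank $1$ or $2$. It is anisotropic modulo infinitely many primes: in rank $2$, take those modulo which its discriminant, a negative integer, is not a square. Choose such a prime $\ell$ which is odd, does not divide $\deg c_1(\Theta)^j$, and is large enough for Proposition~\ref{PR:divisible} to apply to $(\overline X_{\kb},\cH,\cV)$. Let $q$ be the power of $\ell$ given by that proposition.

Let $S\subseteq\Lambda-\ell\Lambda$ be a set of representatives for $\Lambda-\ell\Lambda$ modulo $q\Lambda$, and form the $k$-scheme
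\[P=\bigsqcup_{\lambda\in S}(P_q)_K.\]
Give $P$ the $T$-torsor whose restriction to the copy indexed by $\lambda$ is induced from $\Theta$ via $\lambda$.

Let $U$ be the variety of $n\times(n+j+1)$ matrices of rank $n$. Its complement in the space of matrices has codimension $j+2>\dim P$. By Lemma~\ref{LM:avoid}, our torsor is the pullback of $U\to U/T$ along some $\psi:P\to U/T$. The variety $U/G$ is a homogeneous space of $\GL_{n+j+1}$, so it is smooth and quasi-projective. Let $M\to U/G$ be a Jouanolou device \cite{Jou}, that is, a torsor under a vector bundle with $M$ affine. Then $\Hb(M)=\Hb(U/G)$. Since $P$ is affine, $P\to U/T\to U/G$ lifts to $\varphi:P\to M$. Lemma~\ref{LM:thicken} now gives $P\xrightarrow{\iota}Y\to M$ with $\dim Y=j+2$, together with $r:\Hb(Y)\to\Hb(U/G)$. Give $Y$ the $G$-torsor pulled back from $U\to U/G$.

Suppose that this torsor is $f^*E$ for some $f:Y\to X$. Let $\chi\in\Hb(U/T)$ be the pullback of $r(c_1(f^*\cH))$. Since $\HH^i(U_{\kb},\umu_q)=0$ for $i=1,2$, the first Chern classes of the line bundles attached to characters give a Galois-equivariant isomorphism
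\[\Hom(\Lambda,\Z/q)\cong\Hb(U/T).\]
We claim that $\chi(\lambda)=0$ for some $\lambda\in S$. In case (a), lift $\chi$ to $\Hom(\Lambda,\Z)$ and use a primitive vector in the kernel. In case (b), $w$ induces an automorphism of $U/T$ over $U/G$, which fixes $\chi$ and acts on $\Hb(U/T)$ as $-1$. In case (c), $\chi$ is Galois-invariant, and some Galois automorphism acts as $-1$. Since $q$ is odd, $\chi=0$ in both of these cases.

Consider the component $(P_q)_{\kb}$ of $P_{\kb}$ determined by $\lambda$ and the inclusion $K\subseteq\kb$. As $\iota^*=\varphi^*r$, the class $c_1(f^*\cH)$ restricts on it to $\pm\chi(\lambda)c_1(\Theta)=0$ in $\Hb(P_q)$. By the Kummer sequence, $f^*\cH$ is a $q$-th power on this component. Moreover, $f^*\cV$ restricts to the pullback of $\cW=\bigoplus_i\Theta^{\otimes a_i(\lambda)}$. By Proposition~\ref{PR:divisible} and \eqref{EQ:s}, $\ell$ divides
\[\deg s(\cW)^{j/2}=Q(\lambda)^{j/2}\deg c_1(\Theta)^j.\]
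This contradicts the choice of $\ell$.
\end{proof}

\section{Elementary Abelian Subgroups}\label{sec:finite}

In this section, $k=\kb$, $p\neq\Char k$ is a prime, $A=(\Z/p)^r$ and $F=k(t)$. We fix a primitive $p$-th root of unity, and write $\Ch^*_\Gamma$ for $\Gamma$-equivariant Chow rings modulo $p$. We need two standard facts, valid over every extension of $k$ \cite[Ch.~2]{Tot}. First, if $\Gamma$ is an elementary abelian $p$-group and $V$ is a representation of $\Gamma$, then $\Ch^*_\Gamma(V)=\mathrm{Sym}(\Gamma^\vee)$, the ring of polynomials on the $\F_p$-vector space $\Gamma$. Second, if $\Z/p$ acts trivially on a smooth $A$-variety $U$, then $\Ch^*_{A\times\Z/p}(U)=\Ch^*_A(U)[u]$.

Fix $d\geq0$ and a representation $V$ of $A$ whose free locus $V^\circ$ has complement of codimension greater than $d$.

\begin{lem}\label{LM:localize}
Suppose that $A\subseteq G$. Let $E\to X$ be a $G$-torsor with a quasi-projective base that is weakly versal for noetherian affine $k$-schemes of dimension at most $d$. Then there are a dense $A$-stable open $U\subseteq V^\circ_F$ and an $A$-equivariant morphism $f:U\to E_F$ such that $\Ch^i_A(V_F)\to\Ch^i_A(U)$ is injective for all $i\leq d$.
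\end{lem}

\begin{proof}
Put $R=F[V]^A$. Call a prime of $R$ \emph{good} if it has height at most $d$ and $t$ is not a $p$-th power in its residue field. The zero ideal is good. Let $S$ be the complement of the union of the good primes.

Every prime $I$ of height greater than $d$ meets $S$. Indeed, write $I=(a_0,\dots,a_{q-1})$ with $q$ a power of $p$, and let $a\in I$ be the norm of $\sum_ia_i\tau^i$ from $R[\tau]/(\tau^q-t)$ to $R$. Let $\kappa$ be the residue field at a good prime. Then $\kappa[\tau]/(\tau^q-t)$ is a field, by Kummer theory, and some $a_i$ is nonzero in $\kappa$. So $a$ is nonzero in $\kappa$. Thus $a\in S$.

It follows that the noetherian affine scheme $\Spec S^{-1}R$ has dimension at most $d$ and lies in $V^\circ_F/A$. It therefore carries the $A$-torsor $\Spec S^{-1}F[V]$. By weak versality, this torsor maps equivariantly to $E$, and hence to $E_F$. The map spreads out to an equivariant morphism on $U=\{s\neq0\}\subseteq V^\circ_F$ for some $s\in S$.

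For $i\leq d$, we have $\Ch^i_A(V_F)=\CH^i(V^\circ_F/A)/p$. The kernel of restriction to $U$ is generated by the classes of subvarieties of codimension $i$ on which $s$ vanishes. The generic point of such a subvariety is not good, so its residue field contains $F'=F(t^{1/p})$. Its class is therefore a pushforward from $\Ch^i_A(V_{F'})$. Since $\Ch^i_A(V_F)\to\Ch^i_A(V_{F'})$ is onto and $[F':F]=p$, the projection formula shows that this pushforward map is zero.
\end{proof}

\begin{prp}\label{PR:plotkin}
Under the assumptions of Lemma~\ref{LM:localize}, $\dim E\geq\rho(p,r)(d+1)$.
\end{prp}

\begin{proof}
Let $f:U\to E_F$ be as in the lemma. The closure of $f(U)$ is a geometrically integral $F$-variety, of dimension $m\leq\dim E$. Choose a smooth dense $A$-stable open subvariety $E'$ of it over which $f$ is flat, and put $U'=f^{-1}(E')$.

Let $\Gamma=A\times\langle\sigma\rangle$ act on $p$-fold products, with $A$ acting diagonally and $\sigma(v_0,\dots,v_{p-1})=(v_1,\dots,v_{p-1},v_0)$. Take the flat pullback to $U'^p$ of the diagonal $E'\subseteq E'^p$, and let the cycle $Z$ be its closure in $V_F^p$. Then $Z$ is $\Gamma$-invariant of codimension $(p-1)m$. Its equivariant class is a homogeneous polynomial
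\[\theta\in\Ch^{(p-1)m}_\Gamma(V_F^p)=\mathrm{Sym}^{(p-1)m}(\Gamma^\vee).\]
Let $u\in\Gamma^\vee$ be given by $u(A)=0$ and $u(\sigma)=1$. We study $\theta$ on the affine hyperplane $u=1$, whose set of $\F_p$-points is $A\sigma\cong\F_p^r$.

First, $\theta(\sigma)\neq0$. To see this, choose $v\in U'(F)$ and restrict $\theta$ to the group $\langle\sigma\rangle$ and its fixed point $(v,\dots,v)$. The result is the top Chern class of the normal space to the diagonal of $E'^p$ at $(f(v),\dots,f(v))$. This representation is the sum of $m$ copies of each nontrivial character of $\langle\sigma\rangle$. So the class is $((p-1)!\,u^{p-1})^m\neq0$.

Next, let $g\in A-\{1\}$. We show that $\theta$ vanishes to order at least $d+1$ at $g^{-1}\sigma$. Let $\Gamma$ act on $U$ with $\sigma$ acting as $g$. Then
\[\iota_g:U\to V_F^p,\qquad v\mapsto(v,gv,\dots,g^{p-1}v),\]
is $\Gamma$-equivariant. Since $E$ is separated, the equalities $f(v_0)=\dots=f(v_{p-1})$ hold on the whole support of $Z$ in $U^p$. Since $A$ acts freely on $E$, the image of $\iota_g$ misses this support. Hence $\iota_g^*\theta=0$. Now $\Gamma=A\times\langle g^{-1}\sigma\rangle$, and the second factor acts trivially on $U$, so $\Ch^*_\Gamma(U)=\Ch^*_A(U)[u]$. Write
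\[\theta=\sum_i\theta_iu^{(p-1)m-i},\]
where $\theta_i$ is a form of degree $i$ in the linear functions vanishing at $g^{-1}\sigma$. Each $\theta_i$ maps to zero in $\Ch^i_A(U)$. By Lemma~\ref{LM:localize}, $\theta_i=0$ for $i\leq d$, as required.

Finally, the multiplicities of a nonzero polynomial of degree at most $D$ at the points of $\F_p^r$ sum to at most $Dp^{r-1}$ \cite[Lem.~8]{DKSS}. Therefore
\[(p^r-1)(d+1)\leq(p-1)m\,p^{r-1},\]
that is, $m\geq\rho(p,r)(d+1)$.
\end{proof}

\section{Main Results}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{TH:large}]
If $G$ is large, then by Lemma~\ref{LM:closure} we may assume that $k=\kb$, and case (a) or (b) of Theorem~\ref{TH:test} holds. Otherwise, the given non-split torus has dimension $1$, and case (c) holds. Apply that theorem with $j=2\lfloor d/4\rfloor+2$, which satisfies $2j>d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH:main}]
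By Lemma~\ref{LM:closure}, we may assume that $k=\kb$.

Suppose that $G$ is not large, and let $\umu_\ell\to H\to\Gm$ be as in Proposition~\ref{PR:small}. The scheme $X'=E/H$ is finite over $X$, so it is quasi-projective of dimension $d$. The character $H\to\Gm$ defines a line bundle $L'$ on $X'$. Consider the $G$-torsor on $Y=Y_{\ell,d+1}$ induced by its $\umu_\ell$-torsor. If it were a specialization of $E$, we would get a morphism $Y\to X'$ pulling $L'$ back to $L$. Lemma~\ref{LM:chern}(ii) would give $c_1(L)^{d+1}=0$, contrary to Theorem~\ref{TH:torsion}. Since $\dim Y=d+2$, this case is proved.

Suppose that $G$ is large. If $d\geq2$, then $2\lfloor d/4\rfloor+4\leq d+2$, and Theorem~\ref{TH:large} applies. If $d\leq1$, choose embeddings $\Gm\subseteq G\subseteq\GL_n$, with weights $a_1,\dots,a_n$, and a prime $\ell\nmid\sum_ia_i^2$. The line bundle $L$ on the threefold $Y_{\ell,2}$ induces a $G$-torsor. Its associated vector bundle has $s\neq0$, by \eqref{EQ:s} and Theorem~\ref{TH:torsion}. By Lemma~\ref{LM:chern}(ii), this torsor is not a specialization of $E$.

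For optimality, take $k=\overline{\F}_p$. If $d\geq1$, then every line bundle on a smooth affine $k$-scheme of dimension at most $d+1$ is generated by $d+1$ sections \cite[Thm.~5.1(vi)]{FFR}. So the $\Gm$-torsor $\A^{d+1}-\{0\}\to\PP^d$ is weakly versal for these schemes. For $d=0$, use $\SL_2\to\Spec k$: all $\SL_2$-torsors over smooth affine $k$-schemes of dimension at most $2$ are trivial \cite[Cor.~7.5]{FFR}.
\end{proof}

To see that the lower bound for large groups is asymptotically sharp, we apply Lemma~\ref{LM:avoid} to a suitable representation.

\begin{lem}\label{LM:upper}
If $k$ is infinite, then $m_d(G)\leq e_d(G)\leq 2d+o(d)$.
\end{lem}

\begin{proof}
Embed $G$ in $\GL_n$. Let $W$ be the space of polynomials of degree at most $J$ in $n$ variables, and put $V=W\oplus W^\vee$. Write $w=\dim W=\binom{J+n}{n}$, and let $b=\binom{J+n-1}{n-1}$ be the dimension of the space of forms of degree $J$. Let $U\subseteq V$ be the open set of $\GL_n$-stable points with trivial scheme-theoretic stabilizer. By \cite[Prop.~0.9, Thm.~1.10, Cor.~2.5]{GIT}, $U\to U/\GL_n$ is a torsor with a quasi-projective base. Since $\GL_n/G$ embeds equivariantly in a projective space, $U/G$ is quasi-projective as well. We estimate the codimension of $V-U$ over $\kb$.

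A nontrivial diagonal cocharacter has weight zero on at most $b$ monomials in $W$, since such a monomial is determined by $n-1$ of its exponents. So its negative weight spaces in $V$ have total dimension at least $w-b$. By the Hilbert--Mumford criterion, the non-stable locus is a finite union of $\GL_n$-saturations of subspaces of codimension at least $w-b$.

Let $\alpha$ be either $g-1$ with $g\in\GL_n(\kb)-\{1\}$, or a nonzero element of $\Lie\GL_n$. Let $N$ be its kernel on $W$. Choose a linear form $x\notin N$. If $0\neq\phi\in N$, then $\alpha(x\phi)=\alpha(x)\phi\neq0$. Hence $N\cap xN'=0$, where $N'\subseteq N$ is the subspace of polynomials of degree less than $J$. This gives $2\dim N-b\leq w$. The kernels of $\alpha$ on $W$ and on $W^\vee$ have equal dimension, so its kernel on $V$ has codimension at least $w-b$.

Altogether, $V-U$ has codimension at least $w-b-n^2$. Take the least $J$ for which this number exceeds $d$. Then $w=d+o(d)$, and Lemma~\ref{LM:avoid} gives $e_d(G)\leq\dim U/G\leq2w$.
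\end{proof}

\begin{proof}[Proof of Corollary~\ref{CR:growth}]
Put $m=m_d(G)$. Theorem~\ref{TH:main} gives $\max\{m+2,3\}>d$, and Theorem~\ref{TH:large}, when it applies, gives $m/2+4\geq d+1$. These are the two lower bounds.

Now let $k$ be infinite and perfect, and let $G$ be smooth and connected. If $G$ is unipotent, then $e_d(G)$ is bounded \cite[Thm.~10.1]{Fir}.

If $G/\rad_u(G)\cong\Gm$, then $G\cong\rad_u(G)\rtimes\Gm$. The unipotent radical is filtered by normal subgroups of $G$ with quotients $\mathbf G_{\mathbf a}$, on which $G$ acts linearly. The twists of these quotients are line bundles, whose $\HH^1$ vanishes on affine schemes. So every $G$-torsor over an affine scheme is induced from $\Gm$. Lemma~\ref{LM:avoid}, applied to $\A^{d+1}-\{0\}$, gives $e_d(G)\leq d$. The limit is thus $1$.

In all remaining cases, $G$ is large or its maximal tori are non-split of dimension $1$. Theorem~\ref{TH:large} and Lemma~\ref{LM:upper} show that the limit is $2$.
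\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH:finite}]
(i) Noetherian affine $\kb$-schemes are noetherian affine $k$-schemes, so we may assume that $k=\kb$. Apply Proposition~\ref{PR:plotkin}, noting that $\dim E=\dim X+\dim G$.

(ii) The lower bounds follow from (i). For the upper bounds, we use the representations corresponding to simplex codes. Let $p$ divide $|G|$. For each subgroup of index $p$ in $G[p]\cong(\Z/p)^{r_p}$, choose a character of $G[p]$ with that kernel, and extend it to the Sylow $p$-subgroup of $G$. Let $V_p$ be the sum of these $(p^{r_p}-1)/(p-1)$ characters. An element of order $p$ acts nontrivially on exactly $p^{r_p-1}$ of them. So its fixed space in $V=\bigotimes_pV_p$ has codimension $\dim V/\rho(p,r_p)$.

Put $\rho=\max_p\rho(p,r_p)$. Every nontrivial stabilizer contains an element of prime order, so the non-free locus in $V^{\oplus N}$ has codimension $N\dim V/\rho$. By Lemma~\ref{LM:avoid}, $e_d(G)\leq N\dim V$ whenever $N\dim V\geq\rho(d+1)$. This gives $e_d(G)\leq\rho d+O(1)$. If $G=(\Z/p)^r$ and $p^{r-1}\mid d+1$, then $N=(d+1)/p^{r-1}$ gives the exact value.
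\end{proof}

\begin{thebibliography}{99}

\bibitem{Bei} A.~Beilinson, \emph{On the derived category of perverse sheaves}, in: $K$-theory, Arithmetic and Geometry, Lecture Notes in Math.\ 1289, Springer, 1987, 27--41.

\bibitem{BBD} A.~Beilinson, J.~Bernstein and P.~Deligne, \emph{Faisceaux pervers}, Ast\'erisque 100 (1982).

\bibitem{dJ} A.~J.~de Jong, \emph{Smoothness, semi-stability and alterations}, Publ.\ Math.\ IH\'ES 83 (1996), 51--93.

\bibitem{DKSS} Z.~Dvir, S.~Kopparty, S.~Saraf and M.~Sudan, \emph{Extensions to the method of multiplicities, with applications to Kakeya sets and mergers}, SIAM J.\ Comput.\ 42 (2013). Numbering as in arXiv:0901.2529.

\bibitem{Fir} U.~A.~First, \emph{Highly versal torsors}, arXiv:2301.09426.

\bibitem{FFR} U.~A.~First, M.~Florence and Z.~Rosengarten, \emph{Algebraic groups with torsors that are versal for all affine varieties}, arXiv:2401.04458.

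\bibitem{FLMS} U.~A.~First, M.~Lee, L.~May and N.~Spirovski, \emph{Number of generators of tensor powers and other operations on modules}, arXiv:2612.21684.

\bibitem{FRW} U.~A.~First, Z.~Reichstein and B.~Williams, \emph{On the number of generators of an algebra over a commutative ring}, arXiv:2012.07900.

\bibitem{Ful} W.~Fulton, \emph{Intersection Theory}, 2nd ed., Springer, 1998.

\bibitem{Gor} S.~Gorchinskiy, \emph{Generation of modules and transcendence degree of zero-cycles}, arXiv:1210.0233.

\bibitem{Jou} J.-P.~Jouanolou, \emph{Une suite exacte de Mayer--Vietoris en $K$-th\'eorie alg\'ebrique}, in: Algebraic $K$-theory I, Lecture Notes in Math.\ 341, Springer, 1973, 293--316.

\bibitem{GIT} D.~Mumford, J.~Fogarty and F.~Kirwan, \emph{Geometric Invariant Theory}, 3rd ed., Springer, 1994.

\bibitem{Tot} B.~Totaro, \emph{Group Cohomology and Algebraic Cycles}, Cambridge University Press, 2014.

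\bibitem{Web} A.~Weber, \emph{Pure homology of algebraic varieties}, Topology 43 (2004), 635--644.

\end{thebibliography}

\end{document}
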